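\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Optimal Competitive Ratios for Scheduling with\\ Obligatory Tests of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduling with obligatory testing, a test of known length must be run before a job can be processed, and only this test reveals the processing time. We determine the optimal deterministic competitive ratio for the total completion time with arbitrary testing times. It equals $1+1/\kappa\approx1.5706$, where $\kappa>1$ solves $e^{2\kappa-2}=2\kappa+1$. This improves Buld's upper bound of $\varphi\approx1.618$ and matches Rozho\v{n}'s lower bound for unit tests. The guarantee has no additive term and also holds for the total weighted completion time. For randomized algorithms, we show that the optimal asymptotic ratio is an explicit constant $\approx1.3682$, which exceeds the optimal value $4/3$ for unit tests.
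\end{abstract}

\section{Introduction}
A scheduler that learns processing times through tests must repeatedly choose between finishing a job it knows and examining one it does not. When all tests are equally long, the best asymptotic guarantees for this trade-off were recently found by Rozho\v{n}~\cite{rozhon}. This paper treats tests of arbitrary length. Unequal tests turn out to be no harder than equal ones for deterministic algorithms, and strictly harder for randomized algorithms.

\subsection{Problem Definition}
We use the model of Dogeas, Erlebach, and Liang~\cite{del}. One machine has to complete $n$ jobs. Job $j$ has a known testing time $t_j\ge0$ and a processing time $p_j\ge0$ that becomes known when the test ends. The job may be processed at any time after its test, and no operation may be interrupted. We minimize the sum $\sum_jC_j$ of completion times, and write $q_j=t_j+p_j$ and $t_{\max}=\max_jt_j$. A job that is tested but not yet processed is called \emph{pending}.

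In the weighted problem, each job also has a known weight $w_j>0$, and we minimize $\sum_jw_jC_j$. There, $t_j$ and $p_j$ denote times \emph{per unit of weight}, so the two operations last $w_jt_j$ and $w_jp_j$. Sections~\ref{sec:method} and~\ref{sec:det} allow arbitrary weights. Setting $w_j=1$ gives the original problem.

\subsection{Preliminaries and Related Work}
Let $\ALG$ be the cost of an algorithm and $\OPT$ the optimal cost under full information. An algorithm is \emph{$R$-competitive} if $\E[\ALG]\le R\cdot\OPT$ on every instance, where the instance is fixed before any random choice. For the unweighted problem, the \emph{optimal asymptotic ratio} is the infimum of all $R$ for which some algorithm and some constant $C$ satisfy
\begin{equation}\label{eq:asym}
\E[\ALG]\le R\cdot\OPT+C\,t_{\max}
\end{equation}
on every instance. For unit tests we have $\OPT\ge n^2/2$, so the last term is of lower order, as in~\cite{rozhon}.

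By Smith's rule~\cite{smith}, an optimal schedule runs the jobs by non-decreasing $q_j$. For schedules without idle time, the usual decomposition into pairwise delays reads
\begin{equation}\label{eq:pairs}
\OPT=\sum_jw_j^2q_j+\sum_{i<j}w_iw_j\min\{q_i,q_j\},\qquad
\ALG=\sum_jw_j^2q_j+\sum_{i<j}w_iw_jD_{ij}.
\end{equation}
Here $D_{ij}=D_{ji}$ is defined as follows. Suppose that $j$ is tested before $i$. If $j$ is completed before the test of $i$, then $D_{ij}=q_j$. Otherwise $D_{ij}=t_i+t_j+p_k$, where $k\in\{i,j\}$ is the job processed first.

Dogeas et al.~\cite{del} studied the rule $\beta$-SORT, which goes back to Albers and Eckl~\cite{ae}. It always runs the available operation of smallest priority, where tests have priority $\beta t_j$ and processing operations have priority $p_j$. They showed that $1$-SORT is $1.861$-competitive. Buld~\cite{buld} proved that its ratio is exactly $\varphi=(1+\sqrt5)/2$ and that no other fixed $\beta$ does better. To our knowledge, $\varphi$ was the best upper bound for arbitrary testing times, with or without randomization.

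For unit tests, Dogeas et al.\ gave an upper bound of $1.585$ and a lower bound of $\sqrt2$, which Liang and Liang~\cite{ll} raised to $3/2$. Rozho\v{n}~\cite{rozhon} then determined the optimal asymptotic ratios for unit tests. The deterministic value $1.57057\ldots$ is attained by a history-dependent threshold, and the randomized value $4/3$ is attained by sampling. Buld~\cite{buld} gave a simple randomized rule of ratio about $1.359$ for unit tests and proposed the randomized problem with unequal tests as a next step.

Optional tests were introduced in the adversarial setting by D\"urr, Erlebach, Megow, and Mei{\ss}ner~\cite{demm}; see~\cite{ae,llwz} for unequal tests and~\cite{bs} for weights. Index policies for stochastic scheduling with testing are studied by Levi, Magnanti, and Shaposhnik~\cite{lms}.

\subsection{Contributions}
Let $\kappa\approx1.75262$ be the unique root greater than $1$ of $e^{2\kappa-2}=2\kappa+1$, and put
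\[
c=1/\kappa,\qquad \rho=1+c\approx1.57057 .
\]
The proofs use only the estimates $1.75<\kappa<1.753$ and $c>0.57$.

First, we give a deterministic $\rho$-competitive algorithm for arbitrary testing times and weights (Theorem~\ref{thm:det}). This is optimal by Rozho\v{n}'s lower bound. The algorithm is a version of $\beta$-SORT in which $\beta$ is recomputed at each step by minimizing a potential. The constant $\rho$ and the idea of a history-dependent threshold come from~\cite{rozhon}. The new ingredients are a potential that remains valid when the testing time increases, so that deferred jobs can be processed between tests, and an analysis without lower-order losses.

Second, we determine the optimal asymptotic ratio of randomized algorithms for the unweighted problem (Theorem~\ref{thm:rand}). It is $8/(8-(1+v)^2)\approx1.3682$, where $v+(1+v^2)\arctan v=1$. In particular, neither of the ratios $4/3$ and $1.359$ known for unit tests is achievable for arbitrary tests. The randomized upper bound uses the additive term in~\eqref{eq:asym}. Without that term, we only show that the best randomized ratio lies between $1.3682$ and $1.5706$.

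\subsection{Outline of the Paper}
Section~\ref{sec:method} introduces the potential. Section~\ref{sec:det} uses it to define and analyze the deterministic algorithm. Section~\ref{sec:rand} treats randomized algorithms, with one calculation deferred to Appendix~\ref{app}. Section~\ref{sec:concl} concludes.

\section{A Potential-Function Method}\label{sec:method}
We want to show that the \emph{surplus} $\rho\,\OPT-\ALG$ is non-negative. The method has three parts.
\begin{description}
\item[1. Forecasts.] A parameter $\beta\in[1,\kappa]$ describes a possible future in which all untested jobs have the current testing time $\tau$ and their mean total length is $\beta\tau$.
\item[2. Potential.] For each forecast we estimate the surplus that is still to come. The potential is the smallest estimate, and the minimizing $\beta$ is the algorithm's threshold.
\item[3. Amortization.] Each decrease of the potential is paid for by the surplus of the pairs just settled, together with the terms $cw_j^2q_j$ that individual jobs contribute by~\eqref{eq:pairs}.
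\end{description}
Forecasts only motivate the formulas below. The proofs assume nothing about the future.

Let $U_\beta$ be a random variable that equals $0$ with probability $e^{1-\beta}$ and has density $e^{u-\beta}$ on $[1,\beta]$. The forecast processing times are distributed as $\tau U_\beta$. For a continuous function $B$, the function $f(\beta)=\E B(U_\beta)$ satisfies
\begin{equation}\label{eq:ode}
f(1)=B(0),\qquad f(\beta)+f'(\beta)=B(\beta).
\end{equation}
Primes denote derivatives in $\beta$, and all minima over $\beta$ are taken over $[1,\kappa]$.

A \emph{state} consists of a \emph{clock} $\tau\ge0$ and a partition of the jobs into untested, pending, and completed ones, such that $t_j\le\tau$ for every tested job. Let $x$ be the total weight of the untested jobs. Define
\begin{align*}
a(\beta)&=\tfrac c4\bigl(e^{2(\kappa-\beta)}-1-2(\kappa-\beta)\bigr),\\
f_j^{C}(\beta)&=\rho\,\E\min\{q_j,\tau(1+U_\beta)\}-q_j,\\
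f_j^{P}(\beta)&=\tau(c\beta-1)+c(\tau-t_j)\bigl(e^{\kappa-\beta}-1\bigr).
\end{align*}
Put $f_j=f_j^C$ if $j$ is completed and $f_j=f_j^P$ if $j$ is pending. The \emph{potential} $\Phi$ of the state is given by
\begin{equation}\label{eq:pot}
F=x\tau a+\sum_{j\text{ tested}}w_jf_j,\qquad \Phi=x\cdot\min_\beta F(\beta).
\end{equation}
The term with $a$ accounts for pairs of untested jobs. The term with $f_j$ accounts for pairs of $j$ with an untested job. We first collect properties of these functions.

\begin{lemma}\label{lem:a}
Let $h(\beta)=\frac c2(1+e^{2(\kappa-\beta)})$. The following hold on $[1,\kappa]$.
\begin{enumerate}
\item[(i)] The function $a$ decreases from $a(1)=c/2$ to $a(\kappa)=0$. Moreover, $a'=c-h$, $a'+a''=h$, and $2a+a'=c\beta-1$.
\item[(ii)] We have $h(\kappa)=c\le h\le\rho$ and $h\ge1/\beta$, and $e^{2\beta}h$ is increasing.
\item[(iii)] We have $\bigl(\frac{h-c}2\bigr)^2\le\frac h6$ and $\bigl(1+\frac{h-c}2\bigr)^2\le(1+c\beta)h$.
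\end{enumerate}
\end{lemma}
\begin{proof}
Except for $h\ge1/\beta$, parts (i) and (ii) follow by direct calculation from $e^{2\kappa-2}=2\kappa+1$ and $c\kappa=1$. Further, $e^z\ge1+z$ gives $\beta h\ge c\beta(1+\kappa-\beta)=1+c(\beta-1)(\kappa-\beta)\ge1$.

For (iii), let $d=h-c\in[0,1]$. Since $d\le2c$, we have $d^2/4\le d/4\le(d+c)/6$. Next, $(1+d/2)^2\le1+5d/4$. If $d\le1/2$, then $(1+c\beta)h\ge h+c=2c+d\ge1+5d/4$. If $d\ge1/2$, then $(1+c\beta)h\ge1.57(0.57+d)\ge1+5d/4$.
\end{proof}

By~\eqref{eq:ode} and direct calculation,
\begin{equation}\label{eq:ids}
\begin{aligned}
f_j^C(1)&=\rho\min\{q_j,\tau\}-q_j, &\quad f_j^C+(f_j^C)'&=\rho\min\{q_j,\tau+\beta\tau\}-q_j,\\
f_j^P(1)&\le c\tau-t_j, & f_j^P+(f_j^P)'&=c(t_j+\beta\tau)-\tau .
\end{aligned}
\end{equation}
The inequality uses $t_j\le\tau$ and $e^{\kappa-1}=\sqrt{2\kappa+1}\le\kappa+1$.

\begin{lemma}\label{lem:f}
Let $t_j\le\tau$ and $f\in\{f_j^C,f_j^P\}$.
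\begin{enumerate}
\item[(i)] For fixed $\beta$, the value $f(\beta)$ is non-decreasing in $\tau$.
\item[(ii)] The function $e^\beta f'$ is non-decreasing in $\beta$, and $f'(\kappa)\ge0$.
\item[(iii)] If $p_j=r\tau$ with $r\in[1,\kappa]$, then $f_j^C(\beta)-f_j^P(\beta)\ge-\tau(r-\beta)^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is clear for $f_j^C$. The derivative of $f_j^P$ in $\tau$ is
\[
c\beta-1+c(e^{\kappa-\beta}-1)\ge c\beta-1+c(\kappa-\beta)=0 .
\]

(ii) We have $f_j^C=\E B(U_\beta)$ for a non-decreasing, piecewise affine function $B$. Integration by parts gives
\[
e^\beta(f_j^C)'=e\,(B(1)-B(0))+\int_1^\beta e^uB'(u)\,du,
\]
which is non-negative and non-decreasing. Also, $e^\beta(f_j^P)'=c\tau e^\beta-c(\tau-t_j)e^\kappa$ is non-decreasing and equals $ct_je^\kappa\ge0$ at $\beta=\kappa$.

(iii) Let $\Delta=f_j^C-f_j^P$. We have $q_j\ge\tau$ and $\min\{q_j,\tau+\beta\tau\}\ge t_j+\tau\min\{r,\beta\}$. Hence~\eqref{eq:ids} yields
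\[
\Delta(1)\ge\tau(1-r),\qquad \Delta+\Delta'\ge\tau\bigl(\rho\min\{r,\beta\}-r-c\beta+1\bigr).
\]
On $[1,r]$, the last expression equals $\tau(\beta-r+1)$. So $e^\beta(\Delta-\tau(\beta-r))$ is non-decreasing there and starts non-negative, which gives $\Delta\ge\tau(\beta-r)$. On $[r,\kappa]$, the expression equals $\tau(cr-c\beta+1)\ge0$. So $e^\beta\Delta$ is non-decreasing there, and $\Delta(r)\ge0$.
\end{proof}

The next lemma bounds how far a minimum can fall when the term of one job changes.

\begin{lemma}\label{lem:pert}
Consider a state with $\tau>0$. Let $H=\lambda\tau a+\sum_{j\text{ tested}}w_jf_j$ with $\lambda>0$.
\begin{enumerate}
\item[(i)] $H$ has a unique minimizer $\beta^\circ$. We have $H'<0$ on $[1,\beta^\circ)$ and $H'\ge0$ on $[\beta^\circ,\kappa]$.
\item[(ii)] Let $r\in[1,\beta^\circ]$, $L,w>0$, and $0\le y\le\lambda$. Suppose that a continuous function $\Delta$ satisfies $\Delta\ge0$ on $[r,\kappa]$ and $\Delta(\beta)\ge-\tau\int_\beta^r\sqrt{Lh(u)}\,du$ on $[1,r]$. Then
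\[
y\min_\beta(H+w\Delta)\ \ge\ y\min_\beta H-\tfrac12Lw^2\tau .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(e^\beta a')'=e^\beta h>0$ and $a'(\kappa)=0$. By Lemma~\ref{lem:f}(ii), $e^\beta H'$ is therefore strictly increasing, and $H'(\kappa)\ge0$. This proves (i).

For (ii), only points $\beta<r$ need attention. If there are any, then $H'(r)\le0$. For $u\le r$ we obtain
\[
-H'(u)\ \ge\ \lambda\tau\int_u^re^{z-u}h(z)\,dz\ \ge\ \lambda\tau\sqrt{h(u)}\int_u^r\sqrt{h(z)}\,dz,
\]
where the second step uses that $e^{2z}h(z)$ is increasing. Put $s=\int_\beta^r\sqrt{h(u)}\,du$. Integrating over $u\in[\beta,r]$ gives $H(\beta)-H(r)\ge\lambda\tau s^2/2$. Thus
\[
y\bigl(H(\beta)+w\Delta(\beta)-\min H\bigr)\ge\tau\bigl(\tfrac12(ys)^2-w\sqrt L\,ys\bigr)\ge-\tfrac12Lw^2\tau.\qedhere
\]
\end{proof}

\section{Deterministic Algorithms}\label{sec:det}
Section~\ref{sec:alg} defines the algorithm and states the main result. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and the lower bound.

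\subsection{The Algorithm}\label{sec:alg}
\begin{definition}\label{def:alg}
\textsc{Adaptive-SORT} starts with $\tau=0$ and repeats the following while some job is untested. Let $i$ be an untested job with smallest $t_i$. Let $p_{\min}$ be the smallest $p_j$ of a pending job, or $\infty$ if there is none. Let $\beta^*$ be the smallest minimizer of $F$.
\begin{enumerate}
\item If $p_{\min}\le\beta^*\tau$, process a pending job that attains $p_{\min}$.
\item Otherwise, if $\tau<t_i$, raise the clock to $\min\{t_i,p_{\min}\}$.
\item Otherwise, test $i$, which becomes pending. Let $\tilde\beta$ be the smallest minimizer of $F+\frac12w_i\tau a$ in the new state. If $p_i\le\tilde\beta\tau$, process $i$ immediately.
\end{enumerate}
After the last test, process the pending jobs by non-decreasing $p_j$.
\end{definition}

Step 2 takes no machine time, and it is always followed by Step 1 or Step 3. So there are $O(n)$ iterations.

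\begin{theorem}\label{thm:det}
\textsc{Adaptive-SORT} satisfies $\ALG\le\rho\cdot\OPT$ for all testing times, processing times, and weights. No deterministic algorithm has a smaller ratio, even for $t_j=w_j=1$ and with an additive term as in~\eqref{eq:asym}.
\end{theorem}

\begin{remark}
Suppose that $t_j=w_j=1$, that $d$ jobs are pending, and that every completed job has either $p_j=0$ or $p_j\ge\beta$, with $k$ jobs of the second kind. Then $F'(\beta)=0$ becomes
\[
\beta=1+\tfrac12\ln\frac{2+c}{c+2(cd+\rho k)/x},
\]
which is Rozho\v{n}'s threshold formula for unit tests~\cite{rozhon}. The potential~\eqref{eq:pot} can thus be seen as an extension of that formula.
\end{remark}

\subsection{Exact Analysis of the Competitive Ratio}\label{sec:upper}
At the start of each iteration, $t_j\le\tau\le t_i$ holds for all tested jobs $j$ and untested jobs $i$, and every pending job has $p_j\ge\tau$. Both facts follow by induction from Definition~\ref{def:alg}. In particular, $\tau=t_i$ in Step 3. While $\tau=0$, all tested jobs have $t_j=0$ and all completed jobs have $q_j=0$. Hence $F\equiv0$, $\Phi=0$, and $\beta^*=\tilde\beta=1$ during that phase.

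\begin{lemma}\label{lem:order}
In Step 3 we have $\tilde\beta\le\beta^*$, and all previously pending jobs have $p_j>\tilde\beta\tau$. Consequently, whenever a job is processed, it has the smallest $p_j$ among the pending jobs.
\end{lemma}
\begin{proof}
Assume $\tau>0$, since otherwise $\tilde\beta=\beta^*$. We have $f_i^P=\tau(c\beta-1)=\tau(2a+a')$, and the test reduces $x$ by $w_i$. So $\tilde\beta$ minimizes the old function $F$ plus $w_i\tau(\frac32a+a')$. The added term has derivative $w_i\tau(h+c)/2>0$, and Lemma~\ref{lem:pert}(i) gives $\tilde\beta\le\beta^*$. The rest holds because Step 1 did not apply.
\end{proof}

We assign each pair of jobs to the one tested later. Its share of the surplus is recorded by
\[
g_i=\sum_{j\text{ tested before }i}w_j\bigl(\rho\min\{q_i,q_j\}-D_{ij}\bigr).
\]
Equation~\eqref{eq:pairs} then gives
\begin{equation}\label{eq:surplus}
\rho\,\OPT-\ALG=\sum_i\bigl(w_ig_i+cw_i^2q_i\bigr).
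\end{equation}
The next two lemmas bound the change of the potential in each step.

\begin{lemma}\label{lem:easy}
Step 2 does not decrease $\Phi$. Processing job $j$ in Step 1 decreases $\Phi$ by at most $w_j^2p_j/2$.
\end{lemma}
\begin{proof}
The first claim follows from $a\ge0$ and Lemma~\ref{lem:f}(i). For the second, we may assume $\tau>0$. Then $r=p_j/\tau\in[1,\beta^*]$, and $F$ changes by $w_j\Delta$ with $\Delta=f_j^C-f_j^P\ge-\tau(r-\beta)^+$. Lemma~\ref{lem:a}(ii) gives $\sqrt{rh(u)}\ge1$ for $u\le r$. Now apply Lemma~\ref{lem:pert}(ii) with $H=F$, $y=\lambda=x$, $w=w_j$, and $L=r$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\Phi_0$ and $\Phi_1$ be the potentials before and after Step 3 for job $i$. Then
\[
\Phi_1-\Phi_0+w_ig_i+cw_i^2q_i\ \ge\
\begin{cases}
w_i^2p_i/2&\text{if $i$ remains pending},\\
0&\text{if $i$ is processed immediately}.
\end{cases}
\]
\end{lemma}
\begin{proof}
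If $\tau=0$, then $\Phi_0=\Phi_1=0$ and $g_i\ge0$, so the claim follows from $c>1/2$. Assume $\tau>0$. Let $x$ be the untested weight before the test, and put $w=w_i$ and $y=x-w$. Let $f=\sum_jw_jf_j$, summed over the previously tested jobs. Note that $\tilde\beta$ does not depend on $p_i$.

\emph{Bounds on $g_i$.} By Lemma~\ref{lem:order}, $g_i=g(p_i)$, where
\begin{align*}
g(p)={}&\sum_{j\text{ completed}}w_j\bigl(\rho\min\{q_j,\tau+p\}-q_j\bigr)\\
&+\sum_{j\text{ pending}}w_j\bigl(\rho\min\{q_j,\tau+p\}-t_j-\tau-\min\{p,p_j\}\bigr)
\end{align*}
and the sums refer to the state before the test. All these pending jobs have $p_j>\tilde\beta\tau$, so $g$ is concave on $[0,\tilde\beta\tau]$. The bracket of a pending job equals $c\tau-t_j$ at $p=0$, and it is always at least $c(t_j+\min\{p,p_j\})-\tau$. Comparing with~\eqref{eq:ids} term by term, we get
\begin{equation}\label{eq:g}
g(0)\ge f(1),\qquad g(p)\ge f(\tilde\beta)+f'(\tilde\beta)\quad\text{for }p\ge\tilde\beta\tau .
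\end{equation}

\emph{A common estimate.} With $i$ pending, the function in~\eqref{eq:pot} is
\[
F_1=y\tau a+f+w\tau(c\beta-1),
\]
and $\tilde\beta$ minimizes $H=F_1+\frac12w\tau a$. In the following calculation all functions are evaluated at $\tilde\beta$. From $H'\ge0$ we obtain $f'\ge-(y+w/2)\tau a'-w\tau c$. Moreover, $\Phi_0\le x^2\tau a+xf$. Using~\eqref{eq:g}, $x=y+w$, and $2a+a'=c\tilde\beta-1$, we find for every $p\ge\tilde\beta\tau$ that
\begin{align}
yF_1(\tilde\beta)+wg(p)-\Phi_0
&\ge\tau\bigl(y^2a+yw(2a+a')-w(y+w/2)a'-w^2c-x^2a\bigr)\notag\\
&=w^2\tau\Bigl(\frac{1-c\tilde\beta}2-c\Bigr).\label{eq:base}
\end{align}
Let $\Delta_1(\beta)=\frac\tau2\bigl(a(\tilde\beta)-a(\beta)\bigr)$, so that $F_1=H+w\Delta_1-\frac12w\tau a(\tilde\beta)$. The function $\Delta_1$ is non-negative for $\beta\ge\tilde\beta$, and it equals $-\tau\int_\beta^{\tilde\beta}\frac{h(u)-c}2\,du$ for $\beta\le\tilde\beta$.

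\emph{Case 1: $p_i>\tilde\beta\tau$.} By Lemma~\ref{lem:a}(iii), Lemma~\ref{lem:pert}(ii) applies to $\Delta_1$ with $\lambda=y+w/2$, $r=\tilde\beta$, and $L=1/6$. It gives $\Phi_1\ge yF_1(\tilde\beta)-w^2\tau/12$. Together with~\eqref{eq:base},
\begin{align*}
\Phi_1-\Phi_0+wg_i+cw^2q_i-\tfrac12w^2p_i
&\ge w^2\tau\Bigl(\frac{1-c\tilde\beta}2-\frac1{12}+\bigl(c-\tfrac12\bigr)\tilde\beta\Bigr)\\
&\ge w^2\tau\Bigl(\frac5{12}-\frac{\kappa-1}2\Bigr)\ge0 .
\end{align*}

\emph{Case 2: $p_i\le\tilde\beta\tau$.} Let $\Phi_1(p)=y\min_\beta(y\tau a+f+wf_i^C)$ be the potential with $i$ completed and $p_i=p$. It is a minimum of concave functions of $p$. Hence
\[
\Gamma(p)=\Phi_1(p)-\Phi_0+wg(p)+cw^2(\tau+p)
\]
is concave on $[0,\tilde\beta\tau]$. It suffices to show $\Gamma\ge0$ at the two endpoints.

At $p=\tilde\beta\tau$, let $\Delta=\Delta_1+f_i^C-f_i^P$. By Lemma~\ref{lem:f}(iii), $\Delta$ is non-negative for $\beta\ge\tilde\beta$ and at least $-\tau\int_\beta^{\tilde\beta}\bigl(1+\frac{h(u)-c}2\bigr)du$ for $\beta\le\tilde\beta$. By Lemma~\ref{lem:a}(iii), Lemma~\ref{lem:pert}(ii) applies with $L=1+c\tilde\beta$. It gives
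\[
\Phi_1(\tilde\beta\tau)\ge yF_1(\tilde\beta)-\tfrac12w^2\tau(1+c\tilde\beta).
\]
Adding~\eqref{eq:base} yields $\Gamma(\tilde\beta\tau)\ge0$.

At $p=0$, we have $f_i^C\equiv c\tau$. Let $\bar\beta$ minimize $\bar F=y\tau a+f$, so that $\Phi_1(0)=y\bar F(\bar\beta)+ywc\tau$. Using $\bar F(\bar\beta)\le\bar F(1)$ and $a\le a(1)=c/2$, we obtain
\begin{align*}
\Phi_0&\le x\bar F(\bar\beta)+xw\tau a(\bar\beta)
\le y\bar F(\bar\beta)+w\bigl(\tfrac12y\tau c+f(1)\bigr)+\tfrac12xw\tau c\\
&=\Phi_1(0)+wf(1)+\tfrac12cw^2\tau .
\end{align*}
By~\eqref{eq:g}, $\Gamma(0)\ge0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:det}]
The potential is $0$ at the start, where $\tau=0$, and after the last test, where $x=0$. Sum the inequalities of Lemmas~\ref{lem:easy} and~\ref{lem:test} over all iterations. A job $j$ processed in Step 1 remained pending after its test, so its loss $w_j^2p_j/2$ is covered by Lemma~\ref{lem:test}. Hence the right-hand side of~\eqref{eq:surplus} is non-negative.
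\end{proof}

\subsection{The Matching Lower Bound}\label{sec:lower}
The lower bound is due to Rozho\v{n}~\cite{rozhon}, whose adversary reveals decreasing processing times followed by zeros. We include a short proof for completeness.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
Take $n$ jobs with $t_j=w_j=1$, and name them $n,n-1,\dots,1$ in the order in which the algorithm tests them. Let $\zeta=e^{1-\kappa}$ and $z=\lceil\zeta n\rceil$. Reveal $p_k=0$ for $k\le z$ and $p_k=1+\sum_{z<l<k}1/l$ for $k>z$. By induction, $\sum_{l<k}q_l=(k-1)p_k$ for $k>z$. Since $q_l$ is non-decreasing in $l$, its mean over any non-empty range $m<l<k$ is at least $p_k$. The latter statement is trivial for $k\le z$.

The jobs tested while $k$ is pending form such a range, possibly empty, and they have $D_{kl}\ge2+p_l=1+q_l$. All other $l<k$ have $D_{kl}=1+p_k$. So $\sum_{l<k}D_{kl}\ge(k-1)q_k$. This gives $\ALG\ge\sum_kkq_k$, whereas $\OPT=\sum_k(n+1-k)q_k$.

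Let $q(u)=1+\one[u>\zeta](1+\ln(u/\zeta))$. After division by $n^2$, the two sums tend to
\[
\int_0^1uq(u)\,du=\frac{2\kappa+1-\zeta^2}4=\frac{\kappa(\kappa+1)}{2\kappa+1}
\quad\text{and}\quad
\int_0^1(1-u)q(u)\,du=\frac{\kappa^2}{2\kappa+1},
\]
where we used $\zeta^2=1/(2\kappa+1)$ and $\int_0^1q(u)\,du=\kappa$. The quotient is $\rho$.
\end{proof}

\section{Randomized Algorithms for Arbitrary Testing Times}\label{sec:rand}
From now on all weights are $1$. Let $v\approx0.46734$ be the unique positive solution of $v+(1+v^2)\arctan v=1$, and let $\gamma=1-(1+v)^2/8$.

\begin{theorem}\label{thm:rand}
The optimal asymptotic ratio of randomized algorithms is $1/\gamma\approx1.3682$.
\end{theorem}

Both directions rest on one distribution. Let $V$ have density $(1+v^2)/(1+z^2)^2$ for $z\in[-v,v]$. The equation for $v$ says that this density integrates to $1$. Let $T=(1+V)/2$. Given $T$, let $P=0$ with probability $T$ and $P=1$ otherwise. Put $Q=T+P$, so that $\E Q=1$, and define
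\[
m(u)=\E\min\{u,Q\},\qquad \psi(\alpha)=\alpha\,m(\alpha)+(1-\alpha)\,m(1+\alpha).
\]

\begin{lemma}\label{lem:dist}
We have $\psi(\alpha)\ge\gamma$ for all $\alpha\in[0,1]$. If $\tilde Q$ is an independent copy of $Q$, then $\E\min\{Q,\tilde Q\}=\gamma$.
\end{lemma}
The proof is in Appendix~\ref{app}. For a given schedule, let $N_j^t$ and $N_j^p$ be the numbers of unfinished jobs, including $j$, when the test and the processing operation of $j$ start. Without idle time,
\begin{equation}\label{eq:counts}
\ALG=\sum_j\bigl(t_jN_j^t+p_jN_j^p\bigr).
\end{equation}

\subsection{Exact Asymptotic Ratio}
Like the unit-test algorithm in~\cite{rozhon}, our algorithm estimates a threshold from a sample. We do this separately for each scale of testing times and interleave the scales by an index rule. The index is Weitzman's reservation value~\cite{weitzman}; see also~\cite{lms,buld}.

\begin{definition}\label{def:sample}
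Fix $\varepsilon\in(0,1/2]$ and $s=\lceil\varepsilon^{-6}\rceil$. For each integer power $\ell$ of $1+\varepsilon^2$, the jobs with $\ell\le t_j<(1+\varepsilon^2)\ell$ form a \emph{class}. If a class has at most $2s$ jobs, all of them are \emph{sample jobs}. Otherwise, $s$ of them are chosen uniformly at random as sample jobs, and the others form the \emph{bulk} of the class. The jobs are divided into \emph{groups}, each with an \emph{index}:
\begin{itemize}
\item Each job with $t_j=0$ is a group of index $0$.
\item Each sample job is a group whose index is the value $\ell$ of its class.
\item Each bulk is a group of index $\min\{b,\ell/\varepsilon\}$, where $b\ge\ell$ solves $\frac1s\sum_j(b-p_j)^+=\ell$, summed over the sample of the class. It becomes available once that sample is tested.
\end{itemize}
The algorithm repeatedly serves the pending job or available untested group of smallest priority. The priority of a pending job is $p_j$, and that of a group is its index. Ties favor pending jobs and are otherwise broken by a fixed rule. To serve a group, test its jobs in uniformly random order, and process a job immediately if $p_j$ is at most the index.
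\end{definition}

Let $b_j$ be the index of the group of $j$, and let $G_j=\max\{b_j,p_j\}$. The priorities served never decrease, so the jobs complete in non-decreasing order of $G_j$. Let $A_j(r)$ be the fraction of jobs in the group of $j$ whose processing time is at most $r$. Then
\[
\bar t_j=\int_0^{b_j}A_j(r)\,dr
\]
is the mean of $(b_j-p_i)^+$ over the jobs $i$ of this group. For a non-negative vector $u$, put
\[
N_u(r)=\#\{j:u_j>r\},\qquad M(u)=\sum_{i,j}\min\{u_i,u_j\}=\int_0^\infty N_u(r)^2\,dr .
\]
Thus $2\,\OPT=M(q)+\sum_jq_j$. The next lemma is a version of the prevailing-charge argument for index policies~\cite{weber}.

\begin{lemma}\label{lem:charge}
Conditional on the samples,
\[
\E[\ALG]\le\tfrac12M(G)+\tfrac12\sum_jq_j+\sum_j(t_j-\bar t_j)^+\,\#\{i:G_i\ge b_j\}.
\]
\end{lemma}
\begin{proof}
Let $\mu_j=t_j-(b_j-p_j)^+=q_j-G_j$. If $p_j\le b_j$, then $N_j^t=N_j^p$. Otherwise $G_j=p_j$ and $\mu_j=t_j$. In both cases $t_jN_j^t+p_jN_j^p=G_jN_j^p+\mu_jN_j^t$. The completion order gives $\sum_jG_jN_j^p=\frac12M(G)+\frac12\sum_jG_j$. By~\eqref{eq:counts},
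\[
\ALG=\tfrac12M(G)+\tfrac12\sum_jq_j+\sum_j\mu_j\bigl(N_j^t-\tfrac12\bigr).
\]
Consider a group of index $b$ in which $k$ jobs have $p_j\le b$. The number $N$ of unfinished jobs when its service starts is determined by the samples, and $k\le N\le\#\{i:G_i\ge b\}$. For $j$ in this group, the random order gives
\[
\E[N_j^t]-\tfrac12=N-\tfrac k2-\tfrac12\one[p_j>b].
\]
Jobs with $p_j>b$ have $\mu_j\ge0$. So in expectation the group contributes at most $(N-k/2)\sum_j\mu_j=(N-k/2)\sum_j(t_j-\bar t_j)$ to the last sum.
\end{proof}

To compare $M(G)$ with the optimum, we split the instance into layers, one for each priority level. This is a continuous counterpart of the merging of priority values in~\cite{buld}.

\begin{lemma}\label{lem:layer}
For every choice of the samples, $\gamma M(G)\le M(p+\bar t)$.
\end{lemma}
\begin{proof}
For $r\ge0$, let $u_j^r=\one[p_j>r]+\one[b_j>r]A_j(r)$. Then $\int_0^\infty u_j^r\,dr=p_j+\bar t_j$. A minimum of integrals is at least the integral of the minimum, so $M(p+\bar t)\ge\int_0^\infty M(u^r)\,dr$.

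Fix $r$ and let $N=N_G(r)$. In a group of index greater than $r$, all jobs have $G_j>r$, and the mean of $m(u_j^r)$ is $\psi(A_j(r))\ge\gamma$. In any other group, each job with $G_j>r$ has $m(u_j^r)=m(1)=\psi(0)\ge\gamma$. Hence $\sum_jm(u_j^r)\ge\gamma N$.

Let $S(z)=\Pr[Q>z]$, so that $\int_0^\infty S^2=\gamma$ by Lemma~\ref{lem:dist}. Expanding $\int_0^\infty(N_{u^r}-NS)^2\ge0$ gives
\[
M(u^r)\ge2N\sum_jm(u_j^r)-\gamma N^2\ge\gamma N^2 .
\]
Integrating over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rand}]
We first bound the estimation error. Consider a class with a bulk, and let $\hat A$ and $A$ be the empirical distribution functions of the processing times in its sample and in its bulk. Both sets are uniformly random subsets of the class of size at least $s$. So $\hat A(r)$ and $A(r)$ have the same mean, and each has variance at most $1/(4s)$. Hence $\E|\hat A(r)-A(r)|\le s^{-1/2}\le\varepsilon^3$.

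Let $e_j=\int_0^{\ell/\varepsilon}|\hat A-A|$ for the jobs $j$ of such a class, and let $e_j=0$ for all other jobs. Then $\E e_j\le\varepsilon^2t_j$. For a bulk job, $\int_0^{b_j}\hat A\le\ell$, with equality unless $b_j=\ell/\varepsilon$. In the latter case $t_j\le2\varepsilon b_j$. For any other job, $0\le\bar t_j\le t_j$. With $\mathcal S$ denoting the set of sample jobs, every job therefore satisfies
\begin{equation}\label{eq:err}
\bar t_j\le t_j+e_j,\qquad (t_j-\bar t_j)^+\le e_j+\varepsilon^2t_j+\one[j\in\mathcal S]\,t_j+2\varepsilon b_j .
\end{equation}

Let $R_j=\sum_i\min\{t_j,q_i\}$. These numbers are not random, and $\sum_jR_j\le M(q)$. Since $G_i\le q_i/\varepsilon$ and $b_j\ge t_j/2$, we have for $t_j>0$ that
\[
\#\{i:q_i\ge q_j\}\le\frac{R_j}{t_j},\qquad \#\{i:G_i\ge b_j\}\le\frac{2R_j}{\varepsilon t_j}.
\]
Jobs with $t_j=0$ have no error terms. By Lemma~\ref{lem:layer} and~\eqref{eq:err},
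\[
\gamma M(G)\le M(q+e)\le M(q)+2\sum_je_j\,\#\{i:q_i\ge q_j\},
\]
and so $\gamma\,\E M(G)\le(1+2\varepsilon^2)M(q)$. Also, $\sum_jb_j\,\#\{i:G_i\ge b_j\}\le M(G)$. Lemma~\ref{lem:charge} and~\eqref{eq:err} now give
\[
\E[\ALG]\le\tfrac12\sum_jq_j+\bigl(\tfrac12+2\varepsilon\bigr)\E M(G)+4\varepsilon M(q)+\frac2\varepsilon\,\E\sum_{j\in\mathcal S}R_j .
\]
Let $t^{\mathcal S}$ be the vector of testing times of the sample jobs. Then
\[
\sum_{j\in\mathcal S}R_j=\int_0^\infty N_{t^{\mathcal S}}N_q\le\varepsilon^2M(q)+\varepsilon^{-2}M(t^{\mathcal S}).
\]
Each class has at most $2s$ sample jobs. Numbering the classes downwards from that of $t_{\max}$, we get
\[
M(t^{\mathcal S})\le4s^2\sum_{k\ge0}(2k+1)(1+\varepsilon^2)^{1-k}\,t_{\max},
\]
and the series converges. Since $2\,\OPT=M(q)+\sum_jq_j$, we conclude that
\[
\E[\ALG]\le\bigl(1/\gamma+O(\varepsilon)\bigr)\OPT+C_\varepsilon t_{\max},
\]
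where $C_\varepsilon$ depends only on $\varepsilon$ and the constant in $O(\varepsilon)$ is absolute.
\end{proof}

\subsection{A Lower Bound for Randomized Algorithms}
We use Yao's principle~\cite{yao}. Up to scaling, the instances behind the bound $4/3$ in~\cite{rozhon,buld} correspond to the constant choice $T=1/2$. Spreading out $T$ does not help the online algorithm, but it lowers the optimal cost.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rand}]
Draw $n$ independent jobs $(t_j,p_j)$ distributed as $(T,P)$. By Lemma~\ref{lem:dist}, $\E[\OPT]=n+\gamma\binom n2$.

Fix an algorithm and its random choices. We may assume that it never idles. The number $N_j^t$ is determined before $p_j$ is revealed, and at that moment $p_j=0$ has conditional probability $t_j$. Hence
\[
\E[t_jN_j^t]=\E\bigl[\one[p_j=0]N_j^t\bigr]\ge\E\bigl[(1-p_j)N_j^p\bigr].
\]
By~\eqref{eq:counts}, $\E[\ALG]\ge\E\sum_jN_j^p=n(n+1)/2$. Since $t_{\max}\le1$, a guarantee of the form~\eqref{eq:asym} implies $n(n+1)/2\le R\bigl(n+\gamma\binom n2\bigr)+C$ for all $n$. Thus $R\ge1/\gamma$.
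\end{proof}

\section{Conclusion}\label{sec:concl}
For deterministic algorithms, the optimal competitive ratio of scheduling with obligatory testing is $\rho\approx1.5706$, and neither unequal tests nor weights increase it. For randomized algorithms, unequal tests raise the optimal asymptotic ratio from $4/3$ to about $1.3682$.

Two questions about randomization remain open. We do not know whether the ratio $1/\gamma$ can be reached without an additive term, or whether it can be reached with weights.

\appendix
\section{The Extremal Distribution}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:dist}]
For $\alpha\in[0,1]$, let $Q_\alpha$ equal $\alpha$ with probability $\alpha$ and $1+\alpha$ otherwise. Let $K(\alpha,u)=\E\min\{Q_\alpha,Q_u\}$ for independent $Q_\alpha$ and $Q_u$. The function $K$ is symmetric, and for $\alpha\le u$,
\[
K(\alpha,u)=\alpha^2+(1-\alpha)\bigl(u^2+(1-u)(1+\alpha)\bigr)=1-u+u^2-\alpha u(u-\alpha).
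\]
We have $\psi(\alpha)=\E K(\alpha,T)$ and $\E\min\{Q,\tilde Q\}=\E\psi(T)$. The formula shows that $K(1-\alpha,1-u)=K(\alpha,u)$. Since $T$ is symmetric about $1/2$, so is $\psi$.

In this appendix, primes denote derivatives in $\alpha$. The first derivative
\[
\psi'(\alpha)=\E\bigl[\one[T<\alpha](2\alpha-1-2\alpha T+T^2)+\one[T>\alpha](2\alpha T-T^2)\bigr]
\]
is continuous. Let $\phi_T$ be the density of $T$. Away from the two endpoints of its support,
\[
\psi''(\alpha)=2\,\E\bigl[(1-T)\one[T<\alpha]+T\one[T>\alpha]\bigr]-(1-2\alpha+2\alpha^2)\,\phi_T(\alpha).
\]
Substitute $\alpha=(1+z)/2$. As $\E V=0$, the first term equals $1+2\,\E\bigl[V\one[V>z]\bigr]$. This is $(1+v^2)/(1+z^2)$ for $|z|<v$, and $1$ for $|z|>v$. The subtracted term equals
\[
\frac{1+z^2}2\cdot\frac{2(1+v^2)}{(1+z^2)^2}=\frac{1+v^2}{1+z^2}
\]
for $|z|<v$, and $0$ for $|z|>v$. So $\psi$ is convex on $[0,1]$ and affine on the support of $T$. By symmetry, it is constant on the support, and this constant is its minimum.

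It remains to evaluate $\psi$ at the left endpoint $\alpha_0=(1-v)/2$ of the support. From $\psi'(\alpha_0)=0$ and $\E T=1/2$ we obtain $\E T^2=\alpha_0$. Hence
\[
\psi(\alpha_0)=1-\E T+(1-\alpha_0)\E T^2+\alpha_0^2\,\E T=1-\frac{(1-\alpha_0)^2}2=\gamma .\qedhere
\]
\end{proof}

\end{document}
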